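# Grouped Estimating Equations for Short Longitudinal Data: The Exact Number of Identifiable Groups

Claude

*Autonomous unpublished manuscript*

## Abstract

Grouped regression models for longitudinal data let the coefficients differ across finitely many latent groups. Methods that leave the within-subject distribution unspecified rely on classifying the subjects, and their theory requires the number $T$ of repeated measurements to diverge. We determine exactly how many groups can be recovered when $T$ is fixed. Subject effects, error distributions and group probabilities may depend on the covariates in any way, and within-subject dependence may be arbitrarily strong. Only a symmetry over time is imposed. We show that $G$ groups are identifiable if and only if $N\ge 2G$, where $N$ counts the rearrangements of the data that the symmetry permits. With any number of continuous covariates, $N=T$ for stationary errors, $N=T!$ for exchangeable errors, and $N=\binom{T}{\lfloor T/2\rfloor}$ for logistic regression with subject effects. Whenever $N\ge2G$, estimating equations that involve no classification select the number of groups consistently and give root-$n$ asymptotically normal estimators. When $N<2G$, the Harish-Chandra–Itzykson–Zuber formula produces indistinguishable models. For a linear model with a scalar random slope that need not be grouped, exactly the first $N-1$ moments of the slope are identifiable.

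## 1 Introduction

Longitudinal studies usually follow many subjects over few occasions, and the measurements on one subject are dependent in ways that are hard to model. The generalized estimating equations (GEE) of Liang and Zeger (1986) are popular because they remain valid for a fixed number $T$ of occasions, whatever this dependence is. Ito and Sugasawa (2023) allowed the GEE coefficients to differ across $G$ latent groups, following the $k$-means approach of Lin and Ng (2012) and Bonhomme and Manresa (2015).

The guarantee for fixed $T$ is lost in this step. Their theory, like that of Su, Shi and Phillips (2016) and Dzemski and Okui (2021), lets $T$ diverge so that almost all subjects are classified correctly. For fixed $T$, $k$-means estimators converge to pseudo-true values (Pollard, 1982; Bonhomme and Manresa, 2015). Yet the application of Ito and Sugasawa fits eight groups to $n=7074$ subjects with $T=8$. Likelihood-based mixtures do not need a large $T$, but they can produce spurious groups when the within-group distribution is misspecified (Bauer and Curran, 2003). The basic question is therefore how many groups can be learned from $T$ measurements when neither the error distribution nor the strength of dependence is modeled.

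We answer this question exactly for continuous and discrete responses whose nuisance distribution has a symmetry over time, such as stationarity or exchangeability. The symmetry and the covariates determine an integer $N$, and models with $G$ groups are identifiable if and only if $N\ge2G$. Table 1 gives the resulting bounds. They do not depend on the number of covariates, and under exchangeability they grow factorially in $T$.

**Table 1.** Largest identifiable number of groups, $\lfloor N/2\rfloor$, with continuous covariates.

| Model | $N$ | $T=3$ | $T=4$ | $T=5$ | $T=6$ | $T=8$ |
|---|---|---|---|---|---|---|
| Linear, stationary errors | $T$ | 1 | 2 | 2 | 3 | 4 |
| Linear, exchangeable errors | $T!$ | 3 | 12 | 60 | 360 | 20160 |
| Logistic with subject effects | $\binom{T}{\lfloor T/2\rfloor}$ | 1 | 3 | 5 | 10 | 35 |

Throughout the identifiable range we recover the guarantee of ordinary GEE. With $T$ fixed, our estimator is root-$n$ consistent and asymptotically normal with a sandwich variance, and the number of groups is selected consistently. No moment or mixing condition is needed. For a scalar slope in the linear model we also characterize which slope distributions, discrete or not, can be confused with each other. It follows that $G$ groups can always be distinguished from continuous heterogeneity if and only if $N\ge2G+1$.

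The positive results treat the $N$ rearrangements of one subject's data as $N$ observations that share their nuisance distribution. This gives $N$ equations in which that distribution enters through only $G$ numbers, which can be projected out. The negative results require more than counting equations, because the competing nuisance distributions must be positive and symmetric. We obtain them from the diagonal of a unitarily invariant random matrix.

Several lines of work are related. Nonparametric mixtures of repeated measurements are identifiable under independence or Markov dependence within groups (Hall and Zhou, 2003; Allman, Matias and Rhodes, 2009; Kasahara and Shimotsu, 2009), and Vandermeulen and Scott (2019) found the sharp number $2G-1$ of independent, identically distributed measurements. Kitamura and Laage (2018) identify mixtures of regressions whose errors are independent of the covariates within groups. Hunter, Wang and Hettmansperger (2007) use symmetric components with a common shape. We make none of these assumptions.

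Conditional stationarity goes back to Manski (1987). It identifies average effects (Chernozhukov et al., 2013) and a common slope when $T\ge2$ (Khan and Tamer, 2026), which is our case $G=1$. Arellano and Bonhomme (2012) identify distributions of random coefficients by restricting the serial dependence of the errors and their relation to the coefficients. That $r+1$ covariate values identify moments of order $r$ is the mechanism of Beran and Hall (1992). Botosaru and Powell (2026) give necessary and sufficient conditions of this kind when the moments do not vary with the covariates. We apply the mechanism within subjects, where no such invariance is needed.

The count of $2G$ equations for $G$ atoms is classical (Lindsay, 1989; Lindsay, Clogg and Grego, 1991). Conditioning on total scores or order statistics follows Andersen (1970) and Liang and Qin (2000), and Rost (1990) used it in mixtures of Rasch models. Our estimator combines projection as in Chamberlain (1992) and Bonhomme (2012) with integrated moments as in Bierens (1982) and Domínguez and Lobato (2004). We know of no earlier statement of the threshold $N\ge2G$ for these models, or of its converse.

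Section 2 defines the models and the estimator. Section 3 states the results, Section 4 gives examples, and Section 5 discusses limitations. All proofs are in the Supplementary Materials.

## 2 Grouped Analysis with a Fixed Number of Measurements

### 2.1 Grouped models for short longitudinal data

Subject $i$ has a response vector $y_i\in\mathbb R^T$, a $T\times p$ covariate matrix $X_i$, and an unobserved group $g_i\in\{1,\dots,G\}$. Group $g$ has coefficient vector $\beta_g\in\mathbb R^p$. The probabilities $\pi_g(X)=P(g_i=g\mid X_i=X)$ are unrestricted. We consider three models.

**(M1) Stationary errors.** We have $y_i=X_i\beta_{g_i}+\varepsilon_i$. Given $(X_i,g_i)$, the components of $\varepsilon_i$ have a common marginal distribution.

**(M2) Invariant errors.** We have $y_i=X_i\beta_{g_i}+\varepsilon_i$. Given $(X_i,g_i)$, the vectors $\gamma\varepsilon_i$ and $\varepsilon_i$ have the same distribution for every $\gamma$ in a known finite group $\Gamma$ of orthogonal matrices. The leading case is exchangeability, where $\Gamma$ consists of the permutation matrices.

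**(M3) Discrete responses.** The response lies in a countable set $\mathcal Y\subset\mathbb R^T$, which is partitioned into known cells of bounded size, and
$$P(y_i=y\mid X_i=X,\ g_i=g)=h_g(y,X)\exp(y^\top X\beta_g).\tag{1}$$
The unknown function $h_g(\cdot,X)$ is positive and constant on each cell.

In (M1) and (M2) the error distribution may depend on $(X_i,g_i)$ in any way. Under stationarity or exchangeability it absorbs subject-specific intercepts and time-invariant covariates. Model (M1) contains the Gaussian marginal model of Ito and Sugasawa with an arbitrary copula. Some restriction beyond a zero conditional mean is necessary. Otherwise $X_i(\beta_{g_i}-E\beta_{g_i})$ can be moved into the error whenever $g_i$ is independent of $X_i$, and the groups disappear for every $T$.

If the cells in (M3) are the orbits under permutation, the model contains the discrete generalized linear models with canonical link and an arbitrarily distributed subject intercept. It also permits any exchangeable interaction among the responses. For binary data these cells are the level sets of $\sum_t y_t$. Serial interactions are accommodated by using the level sets of $(\sum_t y_t,\sum_t y_ty_{t+1})$ instead.

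Define $N(X)$ as follows:

- under (M1), the number of distinct rows of $X$;
- under (M2), the number of distinct matrices $\gamma X$, $\gamma\in\Gamma$;
- under (M3), the largest number of distinct values that $X^\top y$ takes on one cell.

Let $N$ be the essential supremum of $N(X_i)$. If $X_i$ has a density, then $N$ equals $T$, $|\Gamma|$ and the largest cell size, respectively.

### 2.2 Estimation algorithm

Write $\iota=\sqrt{-1}$, and let $*$ denote the conjugate transpose. To each subject we attach vectors $a_{i1},\dots,a_{iL}\in\mathbb R^T$.

- Under (M1), draw $u_i\sim\mathcal N(0,1)$ and put $a_{ik}=u_ie_k$, where $e_1,\dots,e_T$ is the standard basis.
- Under (M2), draw $u_i\sim\mathcal N(0,I_T)$ and put $a_{ik}=\gamma_k^\top u_i$, where $\Gamma=\{\gamma_1,\dots,\gamma_L\}$.
- Under (M3), list the cell containing $y_i$ in a fixed order, repeating elements to reach the largest cell size $L$.

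The draws are independent of each other and of everything else. Under (M1) and (M2), put $Z_{ik}=\exp(\iota a_{ik}^\top y_i)$ and $\kappa=\iota$. Under (M3), put $Z_{ik}=1(y_i=a_{ik})$ and $\kappa=1$. In all cases let
$$W_i=(X_i,a_{i1},\dots,a_{iL}),\qquad z_{ik}=X_i^\top a_{ik},\qquad f_i(\beta)=\{\exp(\kappa z_{ik}^\top\beta)\}_{k=1}^L .$$
With $\beta_g^0$ denoting the true coefficients, the vector $Z_i=(Z_{ik})_{k=1}^L$ satisfies
$$E(Z_i\mid W_i)=\sum_{g=1}^G c_g(W_i)\,f_i(\beta_g^0).\tag{2}$$

Under (M1) and (M2), this holds because the conditional law of $a_{ik}^\top\varepsilon_i$ does not depend on $k$. There $c_g=\pi_g(X_i)\phi_g(u_i\mid X_i)$, where $\phi_g$ is the conditional characteristic function in group $g$ of $\varepsilon_{i1}$ under (M1) and of $\varepsilon_i$ under (M2). Under (M3), it follows from (1), and $c_g$ is $\pi_g(X_i)h_g(a_{i1},X_i)$ divided by the probability of the cell given $X_i$.

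We remove the unknown $c_g$ by projection. For a candidate $\theta=(\beta_1,\dots,\beta_K)$, let $F_i$ be the matrix with columns $f_i(\beta_1),\dots,f_i(\beta_K)$, and define
$$\Pi_i(\theta)=e^{-\max_k\|z_{ik}\|^2}\big\{\det(F_i^*F_i)I_L-F_i\,\mathrm{adj}(F_i^*F_i)F_i^*\big\},\qquad r_i(\theta)=\Pi_i(\theta)Z_i ,$$
where adj is the adjugate. If $F_i$ has full column rank, $\Pi_i$ is a positive multiple of the orthogonal projection onto the complement of its column space. Otherwise $\Pi_i=0$. By (2), $E\{r_i(\theta^0)\mid W_i\}=0$ at the true value $\theta^0$.

Regard $W_i$ as a vector, put $\mathcal K_{ij}=\exp(-\|W_i-W_j\|^2/2)$, and let
$$Q_{n,K}(\theta)=\frac1{n^2}\sum_{i=1}^n\sum_{j=1}^n\mathcal K_{ij}\,r_i(\theta)^*r_j(\theta).$$
The criterion vanishes trivially when two candidate vectors coincide. Given a compact set $\mathcal B\subset\mathbb R^p$, we therefore minimize it over
$$\Theta_{n,K}=\{\theta\in\mathcal B^K:\ \|\beta_k-\beta_l\|\ge1/\log n\ \text{ for }k\ne l\}.$$

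### 2.3 Selecting the number of groups

We use the smallest number of groups that fits the moment conditions.

**Algorithm 1.** For $K=1,2,\dots$, compute a global minimizer $\hat\theta_K$ of $Q_{n,K}$ over $\Theta_{n,K}$. Stop at the first $K$ for which $Q_{n,K}(\hat\theta_K)\le(\log n)/n$. Return $\hat G=K$ and $\hat\theta=\hat\theta_K$.

Let $\dot r_i$ be the Jacobian of $r_i$. Evaluating everything at $\hat\theta$, put
$$\hat H=\frac1{n^2}\sum_{i,j}\mathcal K_{ij}\operatorname{Re}(\dot r_i^*\dot r_j),\qquad \hat s_i=\frac1n\sum_j\mathcal K_{ij}\operatorname{Re}(\dot r_j^*r_i),\qquad \hat M=\frac1n\sum_i\hat s_i\hat s_i^\top .$$
An interior minimizer solves the estimating equation $\sum_i\hat s_i=0$. We estimate its variance by $\hat H^{-1}\hat M\hat H^{-1}/n$.

## 3 Identification and Asymptotic Properties

Throughout, $T$, $p$ and $G$ are fixed. A *structure* consists of the coefficient vectors and the joint law of $(y_i,X_i,g_i)$. Two structures in the same model are *observationally equivalent* if they give the same law of $(y_i,X_i)$.

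**Assumption 1.**

(A1) The subjects are independent and identically distributed, and follow one of (M1)–(M3).

(A2) The vectors $\beta_1^0,\dots,\beta_G^0$ are distinct, and $P\{g_i=g,\ N(X_i)=N\}>0$ for every $g$.

(A3) Either $p=1$, or $X_i$ has a Lebesgue density on $\mathbb R^{T\times p}$.

(A4) Every $\beta_g^0$ lies in the interior of $\mathcal B$.

When $p=1$, (A3) allows any covariate, including a time trend or a binary treatment. When $X_i$ has a density, the second part of (A2) says only that no group is empty. Assumption (A4) is used only for estimation.

We first show that $N\ge2G$ suffices for identification.

**Theorem 1.** *Suppose that a structure with $G$ groups satisfies (A1)–(A3) and that $N\ge2G$. Every observationally equivalent structure that satisfies (A1)–(A2) and has at most $N/2$ groups has the same number of groups and the same coefficient vectors, up to labeling. For almost every $X$ with $N(X)\ge G$, the probabilities $\pi_g(X)$ are also identified under (M1) and (M2). Under (M2), so is the error distribution of each group with $\pi_g(X)>0$.*

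The threshold cannot be lowered for any covariate distribution.

**Theorem 2.** *Consider any of (M1)–(M3) and any distribution of $X_i$ for which $N\le2G-1$. Let $v\in\mathbb R^p$ be nonzero and let $b_0<b_1<\dots<b_{2G-1}$. There are two observationally equivalent structures satisfying (A1)–(A2) whose sets of coefficients are*
$$\{b_0v,b_2v,\dots,b_{2G-2}v\}\quad\text{and}\quad\{b_1v,b_3v,\dots,b_{2G-1}v\}.$$
*They can be chosen with the following additional properties.*

1. *Under (M1) and (M2), $g_i$ is independent of $X_i$, and the errors are bounded given $X_i$. Under (M1) with $T\le2G-1$, the errors are conditionally a segment of a strictly stationary sequence.*
2. *For binary data with cells defined by $\sum_t y_t$, both are logistic models in which the responses are independent given $X_i$, $g_i$ and a subject intercept.*

The two sets are disjoint and can be arbitrarily far apart. Below the threshold, therefore, no estimator is consistent over the model, even if $G$ is known and the groups are widely separated.

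The next result drops the assumption that groups exist. Fix a scalar covariate path $x\in\mathbb R^T$ and let
$$y=xb+\varepsilon,\tag{3}$$
where $b$ is a random slope and $\varepsilon$ has the symmetry of (M1), or that of (M2), conditionally on $b$.

**Theorem 3.** *Let $N=N(x)$, and let $\mu$ and $\mu'$ be compactly supported probability measures on $\mathbb R$. There are two models of the form (3), with slope distributions $\mu$ and $\mu'$ and the same distribution of $y$, if and only if $\mu$ and $\mu'$ have the same moments of orders $1,\dots,N-1$.*

**Corollary 1.** *Let $\mu$ have exactly $G$ support points. If $N\ge2G+1$, then, whatever the errors, no other compactly supported slope distribution generates the same distribution of $y$. If $N\le2G$, then for some errors the distribution of $y$ is also generated by a slope distribution with a density.*

The largest 1-Wasserstein distance between two distributions on $[-1,1]$ that share $N-1$ moments is of exact order $1/N$ (Kong and Valiant, 2017). By Theorem 3, this is the worst-case ambiguity in the slope distribution. For a path with distinct entries, it is of order $1/T$ under stationarity and $1/T!$ under exchangeability.

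Finally, root-$n$ inference is available throughout the identifiable range.

**Theorem 4.** *Suppose that (A1)–(A4) hold and $N\ge2G$. As $n\to\infty$ with $T$ fixed, $P(\hat G=G)\to1$ and, after relabeling,*
$$\sqrt n(\hat\theta-\theta^0)\to\mathcal N(0,H^{-1}MH^{-1})\quad\text{in distribution},$$
*where $H$ and $M$ are the probability limits of $\hat H$ and $\hat M$. The matrix $H$ is positive definite. The matrix $M$ is positive definite under (M3), and also under (M1) and (M2) if $y_i$ has a conditional Lebesgue density given $X_i$.*

## 4 Examples

**Indistinguishable models.** Let $T=2$ and $x=(1,0)^\top$, so that $N=2$. In the first model the slope is $0$ and $\varepsilon=(V,-V)^\top$, with $V$ uniform on $[-1,1]$. In the second the slope is $\pm1$ with equal probabilities and $\varepsilon=\mp(V',1-V')^\top$, with $V'$ uniform on $[0,1]$. The errors are exchangeable given the slope. In both models $y_1$ is uniform on $[-1,1]$ and $y_2=-y_1$. Section S2 generalizes this construction.

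**Growth curves.** For the linear trend $x_t=t$, we have $N=T$ under stationarity and $N=T!$ under exchangeability. Consider slopes $\{-3,1\}$ with probabilities $(1/4,3/4)$, and slopes $\{-1,3\}$ with probabilities $(3/4,1/4)$. These distributions share two moments but not the third. With $T=3$ they can be confused under stationarity, but never under exchangeability. For binary responses with subject effects and a linear trend, $N=\lfloor T^2/4\rfloor+1$, so eight occasions identify up to eight groups.

**Treatment effects.** Suppose that a binary treatment is given on $k$ of $T$ occasions, with $0<k<T$. Under (M1), $N=2$, and only the mean individual effect is identifiable in general. Under exchangeability, the first $\binom Tk-1$ moments of the individual effect are identified.

**Randomized covariates.** Suppose that the rows of $X_i$ are exchangeable given $(g_i,\varepsilon_i)$, and apply an independent uniform permutation $\sigma_i$ to each subject's occasions. Then $(g_i,\sigma_iX_i,\sigma_i\varepsilon_i)$ has the same law as $(g_i,X_i,\sigma_i\varepsilon_i)$, so the permuted data have exchangeable errors. With continuous covariates, Theorems 1 and 4 then cover $T!/2$ groups, even if the original errors are trending and arbitrarily dependent.

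## 5 Concluding Remarks

Recovering group coefficients does not require classifying the subjects. In the models considered here, it requires at least twice as many symmetric rearrangements as groups, and this condition also suffices for root-$n$ inference.

The results have limits. The threshold concerns the whole model, and particular structures may be identified below it. Theorem 4 is pointwise in the data distribution and makes no efficiency claim. Its variance may be large when groups are close or $G$ is near the threshold. The criterion is nonconvex, its tuning sequences were chosen for the theory, and we have not studied finite-sample performance. The coefficients in (M3) are subject-specific, so marginal logistic models are not covered. Unrestricted time effects, and discrete covariates when $p>1$, also remain to be treated.

# Supplementary Materials

## S1 Proof of Theorem 1

We omit the subject index. Let $N_W$ be the number of distinct points among $z_1,\dots,z_L$. Under (M1) and (M2), $N_W=N(X)$ almost surely, because distinct linear functions of $u$ agree only on a null set. For $\eta\in\mathbb R^p$, the directional derivative $\dot f(\beta)\eta$ has entries $\kappa z_k^\top\eta\,\exp(\kappa z_k^\top\beta)$.

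We use two standard facts.

**(F1)** Let $b_1,\dots,b_J$ be distinct reals, let $\mathcal J\subset\{1,\dots,J\}$, and put $m=J+|\mathcal J|$. A nontrivial real combination of the functions $e^{b_jt}$ ($j\le J$) and $te^{b_jt}$ ($j\in\mathcal J$) has at most $m-1$ real zeros (Pólya and Szegő, 1976, Part V). Evaluating these functions at $m$ distinct real points therefore gives a nonsingular matrix.

**(F2)** An entire function on $\mathbb C^d$ that is not identically zero vanishes only on a Lebesgue-null subset of $\mathbb R^d$.

**Lemma S1.** *Assume (A3). Let $\beta_1,\dots,\beta_J$ be distinct, let $\eta_j\ne0$ for $j\in\mathcal J\subset\{1,\dots,J\}$, and put $m=J+|\mathcal J|$. Almost surely on $\{N_W\ge m\}$, the vectors $f(\beta_j)$, $j\le J$, and $\dot f(\beta_j)\eta_j$, $j\in\mathcal J$, are linearly independent over $\mathbb C$.*

*Proof.* We exhibit a nonzero $m\times m$ minor of the matrix with these columns.

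Suppose that $p=1$. Under (M3), apply (F1) to $m$ rows with distinct $z_k$. Under (M1) or (M2), fix $X$ with $N(X)\ge m$, and choose $m$ rows whose $z_k$ are distinct linear functions of $u$. The minor is an entire function of $u$. Choose a real $u_0$ at which these linear functions take distinct values. At $u=-\iota u_0$, the minor is $\prod_{j\in\mathcal J}\eta_j$ times a determinant covered by (F1), so it is nonzero. By (F2), it is nonzero for almost every real $u$.

Now suppose that $X$ has a density. On $\{N_W\ge m\}$, at least $m$ of the $a_k$ are distinct. Fix the $a_k$ and choose $m$ rows with distinct $a_k$. The minor is an entire function of $X$. Choose $x\in\mathbb R^T$ such that the corresponding numbers $t_k=a_k^\top x$ are distinct. Choose $v\in\mathbb R^p$ such that the $v^\top\beta_j$ are distinct and every $v^\top\eta_j$ is nonzero. At $X=\kappa^{-1}xv^\top$, the entries of the minor are
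$$\exp(t_kv^\top\beta_j)\qquad\text{and}\qquad(v^\top\eta_j)\,t_k\exp(t_kv^\top\beta_j).$$
The minor is nonzero there by (F1), and hence for almost every real $X$ by (F2). Under (M1) and (M2), the $a_k$ are independent of $X$, so Fubini's theorem completes the proof. Under (M3), take a union of null sets over the countably many cells. ∎

**Lemma S2.** *Assume (A1)–(A3).*

*(i) If $G+K\le N$ and $\theta=(\beta_1,\dots,\beta_K)$ has distinct entries, then $E\{r(\theta)\mid W\}=0$ almost surely if and only if every $\beta_g^0$ is an entry of $\theta$.*

*(ii) For $\eta=(\eta_1,\dots,\eta_G)\in\mathbb R^{pG}$,*
$$E\{\dot r(\theta^0)\eta\mid W\}=-\Pi(\theta^0)\sum_{g=1}^G c_g(W)\,\dot f(\beta_g^0)\eta_g .\tag{S1}$$
*If $2G\le N$ and $\eta\neq0$, this vector is nonzero with positive probability.*

*Proof.* We first show that each event $A_g=\{N_W=N,\ c_g(W)\ne0\}$ has positive probability. By (A2), with positive probability $N(X)=N$ and $\pi_g(X)>0$. Fix such an $X$. Under (M1) and (M2), $\phi_g(u\mid X)\ne0$ for $u$ near zero, and $u$ has a positive density. Under (M3), some cell attains $N(X)$; this cell has positive conditional probability, and $c_g>0$ on it.

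(i) By (2), $E\{r(\theta)\mid W\}=\Pi(\theta)\sum_gc_gf(\beta_g^0)$. This vanishes if every $\beta_g^0$ is an entry of $\theta$. Conversely, suppose that some $\beta_g^0$ is not an entry. Apply Lemma S1 to the union of the two sets of coefficients, which has at most $N$ elements. Almost surely on $A_g$, the matrix $F$ has full column rank and $\sum_lc_lf(\beta_l^0)$ lies outside its column space. The conditional mean is then nonzero.

(ii) Differentiate the identity $\Pi(\theta)f(\beta_g)=0$ in the direction $\eta$ and use (2). This gives (S1). Choose $g$ with $\eta_g\ne0$, and apply Lemma S1 with $\mathcal J=\{l:\eta_l\ne0\}$, so that $m\le2G$. Almost surely on $A_g$, the matrix $F$ has full column rank and the sum in (S1) lies outside its column space. ∎

We now prove the theorem. Let $\theta^1$ list the coefficients of a second structure. The two numbers of groups sum to at most $N$. The function $E\{r(\theta^1)\mid W\}$ depends only on the law of $(y,X)$, and it vanishes under the second structure. By Lemma S2(i), every entry of $\theta^0$ is an entry of $\theta^1$. Exchanging the two structures gives the reverse inclusion.

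By Lemma S1, equation (2) now determines each $c_g(W)$ almost surely on $\{N_W\ge G\}$. Under (M1) and (M2), for almost every $X$ with $N(X)\ge G$, it thus determines $\pi_g(X)\phi_g(u\mid X)$ for almost every $u$. By continuity it does so for every $u$. Setting $u=0$ gives $\pi_g(X)$, and the remaining factor gives the characteristic function. ∎

## S2 Proof of Theorem 2

Let $U$ be Haar distributed on the $m\times m$ unitary group. For $\lambda\in\mathbb R^m$, let $D(\lambda)$ be the diagonal of $U\operatorname{diag}(\lambda)U^*$. The random vector $D(\lambda)$ is exchangeable, because Haar measure is invariant under permutation of rows. Its entries are convex combinations of the $\lambda_l$.

Write $\Delta(z)=\prod_{k<l}(z_l-z_k)$. The formula of Harish-Chandra (1957) and Itzykson and Zuber (1980) states that, for all $z\in\mathbb C^m$,
$$\det\big(e^{z_k\lambda_l}\big)_{k,l=1}^m=\Big(\prod_{q=1}^{m-1}q!\Big)^{-1}\Delta(z)\,\Delta(\lambda)\,E\exp\{z^\top D(\lambda)\}.\tag{S2}$$

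Given $b_0<\dots<b_m$, let $b_{-j}$ be this list with $b_j$ removed. Put $D^{(j)}=D(b_{-j})$ and
$$w_j=w\prod_{l\ne j}|b_j-b_l|^{-1},\qquad w>0 .$$
The numbers $(-1)^jw_j$ are proportional to the weights of the divided difference of order $m$. Hence $\sum_j(-1)^jw_jb_j^q=0$ for $0\le q<m$. In particular, we can choose $w$ so that the $w_j$ sum to one over even $j$ and also over odd $j$.

**Lemma S3.** *For every $z\in\mathbb C^m$ and every $k\le m$,*
$$\sum_{j=0}^m(-1)^jw_j\,e^{b_jz_k}\,E\exp(z^\top D^{(j)})=0 .$$

*Proof.* Consider the $(m+1)\times(m+1)$ matrix whose first row is $(e^{z_kb_j})_{j=0}^m$ and whose other rows are $(e^{z_lb_j})_{j=0}^m$ for $l=1,\dots,m$. Two rows coincide, so its determinant is zero. Expand along the first row and apply (S2) to each minor. This gives
$$\Delta(z)\sum_{j=0}^m(-1)^j\Delta(b_{-j})\,e^{b_jz_k}\,E\exp(z^\top D^{(j)})=0 .$$
Since $\Delta(b_{-j})=\Delta(b)w_j/w$, the claim follows when $\Delta(z)\ne0$. It follows for all $z$ by continuity. ∎

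**Lemma S4.** *Consider (M1) or (M2). Let $x\in\mathbb R^T$ and $m\ge N(x)$. There are random vectors $\varepsilon^{(0)},\dots,\varepsilon^{(m)}$ with the required symmetry such that*
$$\sum_{j\text{ even}}w_j\,\mathrm{Law}(b_jx+\varepsilon^{(j)})=\sum_{j\text{ odd}}w_j\,\mathrm{Law}(b_jx+\varepsilon^{(j)})\tag{S3}$$
*and $\|\varepsilon^{(j)}\|\le m\sqrt T\,\|x\|\max_l|b_l|$. Under (M1) with $T\le m$, each can be taken to be a segment of a strictly stationary sequence.*

*Proof.* Take any vectors $x^{(1)},\dots,x^{(m)}$ with $x^{(1)}=x$, and put
$$\varepsilon^{(j)}=\sum_{k=1}^mD_k^{(j)}x^{(k)} .$$
For $u\in\mathbb R^T$, set $z_k=\iota u^\top x^{(k)}$. The characteristic function of $b_jx+\varepsilon^{(j)}$ at $u$ is $e^{b_jz_1}E\exp(z^\top D^{(j)})$. Thus (S3) follows from Lemma S3. It remains to choose the $x^{(k)}$ so that the symmetry holds.

Under (M2), list the distinct vectors $\gamma x$, starting with $x$, and append zero vectors to reach length $m$. Every $\gamma\in\Gamma$ permutes this list. Since $D^{(j)}$ is exchangeable, $\gamma\varepsilon^{(j)}$ and $\varepsilon^{(j)}$ have the same law.

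Under (M1), let $\xi\in\mathbb R^m$ list the distinct entries of $x$, followed by zeros, and write $x_t=\xi_{\ell(t)}$. Put $x_t^{(k)}=\xi_{\ell(t)+k-1}$, with indices taken modulo $m$. By exchangeability, every $\varepsilon_t^{(j)}$ has the law of $\xi^\top D^{(j)}$.

If $T\le m$, we may instead take $\xi=(x_1,\dots,x_T,0,\dots,0)$ and $\ell(t)=t$. The sequence $\sum_kD_k^{(j)}\xi_{t+k-1}$, $t\in\mathbb Z$, is then strictly stationary, because a time shift acts as a cyclic permutation of $D^{(j)}$.

In each case $\|x^{(k)}\|\le\sqrt T\|x\|$, which gives the bound. ∎

We now prove the theorem. Put $m=2G-1$ and $x=Xv$, so that $N(x)\le N(X)\le m$ almost surely. The first structure has its groups indexed by even $j$ and the second by odd $j$. All lists below can be ordered lexicographically, which makes the constructions measurable in $X$.

*Models (M1) and (M2).* Give group $j$ the coefficient $b_jv$ and the probability $w_j$. Given $X$, use the errors of Lemma S4. By (S3), the two conditional laws of $y$ agree. This also proves property 1.

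*Model (M3).* For each cell $C$, choose $z(C)\in\mathbb R^m$ whose entries include all the values $y^\top x$, $y\in C$. Put
$$q_j(C)=w_j\,E\exp\{z(C)^\top D^{(j)}\}>0 .$$
By Lemma S3,
$$\sum_{j\text{ even}}q_j(C)e^{b_jy^\top x}=\sum_{j\text{ odd}}q_j(C)e^{b_jy^\top x}\qquad(y\in C).\tag{S4}$$
Choose positive numbers $\rho(C)$, depending on $X$, such that $\rho(C)$ times either side of (S4) sums to one over $\mathcal Y$. This is possible because the cells are finite and there are countably many of them. In each structure, define
$$P(y,\,g=j\mid X)=\rho(C)\,q_j(C)\,e^{b_jy^\top x}\qquad(y\in C).\tag{S5}$$
Both structures have the form (1), and all their group probabilities are positive. They are observationally equivalent by (S4).

*Property 2.* The cells are $C_k=\{y:\sum_ty_t=k\}$ for $k=0,\dots,T$. The matrix $(R^{-(k-l)^2})_{k,l=0}^T$ tends to the identity as $R\to\infty$. Hence, for all large integers $R$, the systems
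$$\sum_{l=0}^TR^{-(k-l)^2}\,\omega_{jl}=q_j(C_k),\qquad k=0,\dots,T,$$
have unique solutions $(\omega_{jl})_l$, and these are positive for every $j$. Take the smallest $R=R(X)\ge2$ with this property.

Given $X$, assign to the event that the group is $j$ and the intercept is $\alpha=2l\log R$ the mass
$$c\,\omega_{jl}\,R^{-l^2}\prod_{t=1}^T\big(1+R^{2l}e^{b_jx_t}\big),$$
where $c$ is a normalizing constant. Generate the $y_t$ independently with logits $\alpha+b_jx_t$. For $y\in C_k$, we obtain
$$P(y,\,g=j\mid X)=c\sum_l\omega_{jl}R^{2kl-l^2}e^{b_jy^\top x}=c\,R^{k^2}q_j(C_k)\,e^{b_jy^\top x}.$$
By (S4), the same $c$ normalizes both structures. This is (S5) with $\rho(C_k)=cR^{k^2}$. ∎

## S3 Proofs of Theorem 3 and Corollary 1

*The moments are identified.* Choose $a_1,\dots,a_N$ such that the numbers $z_k=a_k^\top x$ are distinct and the law of $(b,a_k^\top\varepsilon)$ does not depend on $k$. Under (M1), use suitable coordinate vectors. Under (M2), use vectors $\gamma^\top u$ for a generic $u$. For real $s$,
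$$E\,e^{\iota sa_k^\top y}=E\big(e^{\iota sa_1^\top\varepsilon}\,e^{\iota sz_kb}\big).$$
For $q\le N-1$, let $d_k=\prod_{l\le q+1,\,l\ne k}(z_k-z_l)^{-1}$ be the weights of the divided difference at $z_1,\dots,z_{q+1}$. As $s\to0$,
$$\sum_{k=1}^{q+1}d_k\,e^{\iota sz_kb}=\frac{(\iota sb)^q}{q!}+O(|s|^{q+1}),$$
uniformly for bounded $b$. Dominated convergence gives
$$E\,b^q=q!\,\lim_{s\to0}\,(\iota s)^{-q}\sum_{k=1}^{q+1}d_k\,E\,e^{\iota sa_k^\top y}.$$
The right side depends only on the law of $y$.

*Matching moments suffice.* Suppose first that $\mu$ and $\mu'$ have finite support. The signed measure $\nu=\mu-\mu'$ annihilates polynomials of degree less than $N$. If $\nu\ne0$, its masses, read from left to right, change sign at least $N$ times. Otherwise some polynomial of degree less than $N$ would have the same strict sign as $\nu$ at every atom, and its integral would be positive.

Choose atoms $b_0<\dots<b_N$ at which the signs alternate. Let $\lambda=\pm\sum_j(-1)^jw_j\delta_{b_j}$, with the overall sign chosen to agree with $\nu$. Subtract from $\nu$ the largest multiple $t\lambda$ for which $t|\lambda|\le|\nu|$. The remainder still annihilates the same polynomials, has no reversed signs, and has fewer atoms. Iterating, we obtain finite sums
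$$\mu=\mu\wedge\mu'+\sum_rt_r\lambda_r^+,\qquad \mu'=\mu\wedge\mu'+\sum_rt_r\lambda_r^- ,$$
where $\mu\wedge\mu'$ is the common part of the two measures.

Use zero errors on the common part. On each pair $(\lambda_r^+,\lambda_r^-)$, use the errors of Lemma S4 with $m=N$. Mixing preserves the conditional symmetry, and the two laws of $y$ agree. If the slopes lie in $[-R,R]$, all errors are bounded by $N\sqrt T\|x\|R$.

Now let $\mu$ and $\mu'$ be arbitrary laws on $[-R,R]$ with the same first $N-1$ moments. Partition $[-R,R]$ into finitely many intervals of length at most $1/\ell$. By Richter's (1957) theorem, the restriction of a finite measure to an interval can be replaced by a finitely supported positive measure on that interval with the same moments of orders $0,\dots,N-1$. This gives finitely supported $\mu_\ell$ and $\mu'_\ell$ that have matching moments and converge weakly to $\mu$ and $\mu'$.

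The joint laws of $(b,\varepsilon)$ constructed above for $\mu_\ell$ and $\mu'_\ell$ lie on a fixed compact set. Both therefore converge weakly along a subsequence, and equality of the two laws of $y$ passes to the limit. Conditional symmetry also passes to the limit, because it says that $(b,\varepsilon_t)$ has the law of $(b,\varepsilon_1)$, or that $(b,\gamma\varepsilon)$ has the law of $(b,\varepsilon)$. ∎

*Proof of Corollary 1.* Let $\mu=\sum_g\pi_g\delta_{b_g}$. If $N\ge2G+1$, any equivalent $\mu'$ shares its first $2G$ moments. Then $\int\prod_g(b-b_g)^2\,d\mu'(b)=0$, so $\mu'$ is supported on the $b_g$. The moments of orders $0,\dots,G-1$ determine the masses, so $\mu'=\mu$.

Suppose that $N\le2G$. Let $V$ be uniform on $[-1,1]$, and consider the polynomial map
$$(s,\pi,b)\mapsto\Big\{\sum_g\pi_g\,E(b_g+sV)^q\Big\}_{q=0}^{2G-1}.$$
At $s=0$ and the parameters of $\mu$, its Jacobian in $(\pi,b)$ is a confluent Vandermonde matrix with some columns multiplied by the $\pi_g>0$. It is therefore nonsingular. By the implicit function theorem, for small $s>0$ some mixture of uniform distributions has the same moments as $\mu$ through order $2G-1$. Theorem 3 applies. ∎

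## S4 Proof of Theorem 4

Let $\mathcal H$ be the real Hilbert space of $\mathbb C^L$-valued functions with inner product $\langle\varphi,\psi\rangle=\operatorname{Re}E\{\varphi(S)^*\psi(S)\}$, where $S$ is a standard normal vector of the same dimension as $W_i$. For each $K$, define
$$\Psi_i(\theta)(s)=r_i(\theta)e^{\iota s^\top W_i},\qquad \bar\Psi_n=\frac1n\sum_i\Psi_i,\qquad \Psi=E\Psi_i .$$
Since $E\,e^{\iota S^\top(W_j-W_i)}=\mathcal K_{ij}$, we have $Q_{n,K}=\|\bar\Psi_n\|^2$.

For any bounded measurable $\mathbb C^L$-valued variable $\chi$, the continuous function $s\mapsto E(\chi e^{\iota s^\top W})$ is zero in $\mathcal H$ if and only if $E(\chi\mid W)=0$ almost surely. This follows from uniqueness of Fourier transforms. We apply it to $r(\theta)$ and to its derivatives.

**Lemma S5.** *Fix $K$. On each bounded set of $\theta$, the function $\Psi_i$ and its first two derivatives are bounded by nonrandom constants. The function $\|\Psi\|^2$ is real analytic on $\mathbb R^{pK}$, and*
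$$\sup_{\theta\in\mathcal B^K}\|\bar\Psi_n(\theta)-\Psi(\theta)\|=O_p(n^{-1/2}).$$

*Proof.* Put $\varrho=\max_k\|z_{ik}\|$. Each entry of $\Pi_i$ is $e^{-\varrho^2}$ times a fixed polynomial of degree $2K$ in the quantities $\exp(\kappa z_{ik}^\top\beta_l)$ and $\exp(\bar\kappa z_{ik}^\top\beta_l)$. Also $\|Z_i\|\le\sqrt L$. Thus $r_i$ extends to an entire function of $\theta\in\mathbb C^{pK}$, with
$$\|r_i(\theta)\|\le C\exp(-\varrho^2+2K\varrho\|\theta\|)\le C\exp(K^2\|\theta\|^2).$$
By Cauchy's estimates, $\Psi_i(\theta)=\sum_\alpha B_{i\alpha}\theta^\alpha$ with $\|B_{i\alpha}\|\le C_RR^{-|\alpha|}$ for every $R>0$, where $C_R$ is nonrandom. This proves the bounds on derivatives and the analyticity.

Choose $R$ such that $\mathcal B\subset[-R/2,R/2]^p$. Independence gives
$$E\Big\|\frac1n\sum_iB_{i\alpha}-EB_{1\alpha}\Big\|\le C_RR^{-|\alpha|}n^{-1/2}.$$
The expected supremum is therefore at most $C_Rn^{-1/2}\sum_\alpha2^{-|\alpha|}=O(n^{-1/2})$. ∎

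*Selection of $G$.* Let $\mathcal D_K$ be the set of $\theta$ with two equal entries. By Lemma S2(i), the zero set $\mathcal Z_K$ of $\Psi$ equals $\mathcal D_K$ when $K<G$. When $K=G$, it is the union of $\mathcal D_G$ and the relabelings of $\theta^0$.

Łojasiewicz's inequality states that, on a compact set, the absolute value of a real analytic function is at least a positive constant times a power of the distance to its nonempty zero set (Bierstone and Milman, 1988, Section 6). Hence, for some $c,\tau>0$,
$$\|\Psi(\theta)\|\ge c\,\operatorname{dist}(\theta,\mathcal Z_K)^\tau\qquad(\theta\in\mathcal B^K).\tag{S6}$$
If $\mathcal Z_K$ is empty, $\|\Psi\|$ is instead bounded away from zero on $\mathcal B^K$.

Every point of $\Theta_{n,K}$ is at distance at least $1/(2\log n)$ from $\mathcal D_K$. For $K<G$, Lemma S5 and (S6) give
$$\min_{\Theta_{n,K}}Q_{n,K}^{1/2}\ge c(2\log n)^{-\tau}-O_p(n^{-1/2}).$$
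This exceeds $\{(\log n)/n\}^{1/2}$ with probability tending to one. For $K=G$, we have $\theta^0\in\Theta_{n,G}$ for large $n$, and $Q_{n,G}(\theta^0)=O_p(n^{-1})$. Thus $P(\hat G=G)\to1$, and we may identify $\hat\theta$ with $\hat\theta_G$.

*Consistency.* By the minimizing property and Lemma S5, $\|\Psi(\hat\theta)\|=O_p(n^{-1/2})$. By (S6),
$$\operatorname{dist}(\hat\theta,\mathcal Z_G)=O_p(n^{-1/(2\tau)})=o_p(1/\log n).$$
With probability tending to one, the nearest point of $\mathcal Z_G$ is therefore not in $\mathcal D_G$, and so it is a relabeling of $\theta^0$. After relabeling, $\hat\theta\to\theta^0$ in probability.

*Asymptotic normality.* Let $J:\mathbb R^{pG}\to\mathcal H$ be the derivative of $\Psi$ at $\theta^0$, and let $J^*$ be its adjoint. By Lemma S2(ii), $J$ is injective. Hence $H=J^*J$ is positive definite.

Let $J_n(\theta)$ be the derivative of $\bar\Psi_n$. By (A2), (A4) and consistency, $\hat\theta$ is interior to $\Theta_{n,G}$ with probability tending to one. On that event,
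$$0=J_n(\hat\theta)^*\bar\Psi_n(\hat\theta)=J_n(\hat\theta)^*\big\{\bar\Psi_n(\theta^0)+\tilde J_n(\hat\theta-\theta^0)\big\},$$
where $\tilde J_n=\int_0^1J_n\{\theta^0+t(\hat\theta-\theta^0)\}\,dt$. Both $J_n(\hat\theta)$ and $\tilde J_n$ converge to $J$ in probability, by the law of large numbers and the bound on second derivatives. Since $\|\bar\Psi_n(\theta^0)\|=O_p(n^{-1/2})$, it follows that
$$\sqrt n(\hat\theta-\theta^0)=-H^{-1}\frac1{\sqrt n}\sum_is_i+o_p(1),\qquad s_i=J^*\Psi_i(\theta^0).$$
The $s_i$ are independent, identically distributed, bounded and centered. The central limit theorem gives the stated limit with $M=E(s_is_i^\top)$.

Moreover, $\hat H=J_n(\hat\theta)^*J_n(\hat\theta)$ and $\hat s_i=J_n(\hat\theta)^*\Psi_i(\hat\theta)$. Thus $\hat H\to H$ and $\max_i\|\hat s_i-s_i\|\to0$ in probability, which also gives $\hat M\to M$.

*Nonsingularity of $M$.* Suppose that $\eta^\top s_i=0$ almost surely. Define
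$$d(w)=E\big\{e^{-\|w-W\|^2/2}\,\dot r(\theta^0)\eta\big\},\qquad \zeta=\Pi(\theta^0)\,d(W).$$
The vector $\zeta$ is a function of $W$. Because $\Pi$ is Hermitian, the supposition says that $\operatorname{Re}(\zeta^*Z)=0$ almost surely. Fix $W$ outside a null set, and write $Z(y)$ for the value of $Z$ at response $y$. We claim that
$$\operatorname{Re}\{c_g\,\zeta^*f(\beta)\}=0\qquad\text{for all }g\text{ and all }\beta\in\mathbb R^p.\tag{S7}$$

Under (M3), all quantities are real, and every $y$ in the cell $C$ has positive conditional probability. Thus $\zeta^*Z(y)=0$ throughout $C$. Since $f(\beta)=\sum_{y\in C}e^{y^\top X\beta}Z(y)$, (S7) follows.

Under (M1) or (M2) with a conditional density, the real analytic function $y\mapsto\operatorname{Re}\{\zeta^*Z(y)\}$ vanishes on a set of positive Lebesgue measure. It therefore vanishes everywhere. Substitute $y=X\beta+\varepsilon$, average over the error law of group $g$, and multiply by $\pi_g(X)$. This gives (S7).

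Differentiate (S7) at $\beta_g^0$ in the direction $\eta_g$ and sum over $g$. Using (S1), we obtain
$$\|J\eta\|^2=E\operatorname{Re}\{d(W)^*\dot r(\theta^0)\eta\}=-E\operatorname{Re}\Big\{\zeta^*\sum_gc_g\,\dot f(\beta_g^0)\eta_g\Big\}=0 .$$
Since $J$ is injective, $\eta=0$. Hence $M$ is positive definite. ∎
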